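\documentclass[aps,prl,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Long-range stripe order in the mixed-dimensional $t-J$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether the stripes seen in simulations of doped antiferromagnets survive in the
thermodynamic limit is hard to decide from finite systems. In the
mixed-dimensional $t-J$ model, where fermions hop only along $x$ and interact by
$\mathrm{SU}(2)$ exchange in both directions, true charge order at positive
temperature has been conjectured from numerics on ladders. Here we prove that
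this order occurs when the transverse exchange $J$ is large compared with the
hopping $t$ and the longitudinal exchange is at most $t^2/20J$. Near hole doping
$1/2$, stripes of period two have long-range order in two dimensions at all
temperatures up to a constant times $J/\ln(J/t)$. At any doping up to $1/2$ and
small enough $t/J$, the holes in the ground state form fully filled stripes of
unit width and unbounded length. In three dimensions the corresponding sheets
remain ordered at positive temperature. The proofs use reflection positivity
between the legs and free-energy comparisons in which the system is cut and
reassembled. They need neither a spin gap nor the absence of a sign problem.
\end{abstract}
\maketitle

\textit{Introduction.---} Stripes, lines of holes in an antiferromagnetic
background, appear in cuprates~\cite{Tranquada} and in simulations of the
Fermi-Hubbard model~\cite{Zheng,Wietek}. They compete with other orders on very
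small energy scales, which makes the extrapolation to infinite systems delicate.

Mixed-dimensional (mixD) systems, with one-dimensional hopping and
two-dimensional exchange~\cite{Grusdt18}, raise these scales. Quantum Monte Carlo
finds stripes in easy-axis variants that have no sign
problem~\cite{GrusdtPollet,Dicke}. For the $\mathrm{SU}(2)$ model, Schl\"omer
\textit{et al.}~\cite{Schloemer} found fully filled stripes in the ground state
of cylinders of width four, and a crossover to stripes near $T\sim J/2$ on two-leg
ladders. They conjectured true long-range charge order at positive temperature in
the thermodynamic limit, and suggested sheets of stripes in three dimensions.
Individual stripes have since been observed with about a hundred
atoms~\cite{Bourgund}. All of this evidence concerns finite systems.

Rigorous results on related orders include crystals stabilized by hopping in the
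Falicov-Kimball model~\cite{KennedyLieb}, stripes in classical Ising
models~\cite{GiulianiSeiringer}, and column order in the ground state of the
compass model~\cite{Shtengel}. The standard tools do not transfer directly to the
mixD model. Quantum Pirogov-Sinai theory~\cite{BKU,DFF,KU} expands around
classical configurations, whereas a filled column is here a gapless Heisenberg
chain. Reflection positivity~\cite{DLS,FL,FILS} across hopping bonds relies on a
particle-hole symmetry that the $t-J$ model lacks.

In this letter we prove stripe order in the $\mathrm{SU}(2)$ mixD model at strong
transverse exchange. The bounds are uniform in the system size, and they
establish both the conjectured order at positive temperature and the sheets in
this regime. We know of no earlier proof of charge order in this model. Complete
proofs are given in the Supplementary Materials.

\textit{Model.---} We consider an $L_x\times L_y$ cylinder, open along $x$ and
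periodic along $y$. Lines of fixed $y$ are called legs and lines of fixed $x$
columns. With double occupancy excluded, the Hamiltonian is
\begin{equation}
\begin{aligned}
H={}&-t\sum_{\av{ij}_x,\sigma}\big(c^\dagger_{i\sigma}c^{\phantom\dagger}_{j\sigma}
+\text{h.c.}\big)-\mu\sum_i n_i\\
&+J_x\sum_{\av{ij}_x}b_{ij}+J\sum_{\av{ij}_y}b_{ij},
\end{aligned}
\label{eq:H}
\end{equation}
where $b_{ij}=\mathbf S_i\cdot\mathbf S_j-n_in_j/4$. We write $n^h_i=1-n_i$ and
denote thermal averages by $\av{\cdot}$.

Fix an accuracy $\varepsilon\in(0,1)$. The theorems below assert that there are
constants $t_0,\kappa>0$, depending only on $\varepsilon$, such that their
conclusions hold whenever
\begin{equation}
0<\frac tJ\le t_0,\quad 0\le J_x\le\frac{t^2}{20J},\quad
0<T\le\frac{\kappa J}{\ln(J/t)}
\label{eq:regime}
\end{equation}
and $L_y$ is a multiple of an integer that depends only on $\varepsilon$ and
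$t/J$. In the cold-atom realization, $J_x=4t^2/U$ while $J$ is tuned
independently~\cite{Schloemer,Bourgund}. The condition on $J_x$ then reads
$U\ge80J$.

\textit{Ground state properties.---} As in Ref.~\cite{Schloemer}, we first put
the same number $N^h$ of holes in every leg, and set $n^h=N^h/L_x$.

\begin{theorem}\label{th:1}
For every $L_x$, every $n^h\le1/2$, all $x,y$ and all $r\ge0$,
\begin{align}
\av{(n_{x,y}-n_{x,y+r})^2}&\le\varepsilon+r\,e^{-\kappa J/T},\label{eq:long}\\
\frac1{L_x}\sum_{x<L_x}\av{n^h_{x,y}n^h_{x+1,y}}&\le\varepsilon+\frac2{L_x}.
\label{eq:thin}
\end{align}
For $n^h\ge1/2$ the same holds with particles in place of holes.
\end{theorem}

Letting $T\to0$ at fixed size removes the last term of Eq.~\eqref{eq:long}. The
equal-weight mixture of ground states therefore satisfies
\begin{equation}
\frac1{L_x}\sum_x\av{n^h_{x,y}n^h_{x,y+r}}\ge n^h-\frac\varepsilon2
\quad\text{for all }r,
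\end{equation}
compared with $(n^h)^2$ for uncorrelated holes. Given a doping, choose
$\varepsilon\ll n^h$. A typical hole then belongs to an almost completely empty
column of unbounded length. By Eq.~\eqref{eq:thin} it has no neighboring hole in
its own leg. The stripes thus have unit width, and the holes do not collect in an
empty region as they are expected to do for isotropic exchange at small
$t/J$~\cite{EKL}. At $T>0$ the stripes persist over lengths of at least the order
$e^{\kappa J/T}$.

Equation~\eqref{eq:long} rests on the fact that $H$ is reflection positive across
planes between legs, for all $t$ and $J_x$. It follows that a \emph{wall}, a bond
along $y$ joining an occupied to an empty site, costs at least $J/8$ in free
energy, whatever the spins do. Equation~\eqref{eq:thin} comes from virtual
hopping between a filled and an empty column, which gains at least $2t^2/3J$ per
leg to leading order. If a cylinder contains two adjacent empty columns and two
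adjacent filled ones, we cut it at both places and reverse the middle part. This
creates two new interfaces and lowers the free energy.

\textit{Finite temperature.---} We now work at fixed $\mu$. Let $f$ be the free
energy per site, at temperature $T$, of the Heisenberg ring
$J\sum_y(\mathbf S_y\cdot\mathbf S_{y+1}-1/4)$ of length $L_y$. At $\mu=f$,
isolated filled and empty columns have equal weight.

\begin{theorem}\label{th:2}
Let $J_x+|\mu-f|\le t^2/20J$. For every sufficiently large admissible $L_y$ there
is a length $L_x\in[L_y,124L_y]$ such that, for all pairs of sites,
\begin{equation}
(-1)^{x-x'}\av{(2n_{x,y}-1)(2n_{x',y'}-1)}\ge1-\varepsilon .
\label{eq:LRO}
\end{equation}
\end{theorem}

Filled and empty columns thus alternate across the whole system, and the doping
is within $\varepsilon$ of $1/2$. Since $f$ converges as $L_y\to\infty$, the
theorem applies at fixed $\mu$ throughout an interval whenever $J_x<t^2/20J$. Any
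weak limit of these states about the center of the cylinder is an infinite-volume
equilibrium (KMS) state obeying Eq.~\eqref{eq:LRO}. It is a mixture of extremal
KMS states, and these cluster~\cite{BR}. If all of them were invariant under
$x\to x+1$, then $\av{(2n_{0,0}-1)(2n_{x,0}-1)}$ would have a nonnegative limit as
$x\to\infty$, contradicting Eq.~\eqref{eq:LRO} for odd $x$. Hence translation
symmetry is spontaneously broken, and the ordering temperature obeys
\begin{equation}
T_c\ge\frac{\kappa J}{\ln(J/t)} .
\end{equation}
For small $t/J$ this is far above the coupling $t^2/J$ that selects the order.

The reason is that a column segment of $M\sim(J/t)^2$ sites acts as one Ising
variable, coupled to its neighbors in both directions with strength of order $J$.
The logarithm is the entropy of placing a wall in such a segment. To prove that
two equal neighboring columns are costly, we insert a column of the opposite kind
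between them. This gains at least $4t^2/3J$ per leg, while for a suitable $L_x$
the extra length costs less. The choice of $L_x$ takes care of commensurability.

In three dimensions, take an $L_x\times L_y\times L_y$ lattice with hopping along
$x$, exchange $J$ along the two periodic directions, and $N^h$ holes in every leg.

\begin{theorem}\label{th:3}
In three dimensions Eq.~\eqref{eq:thin} remains valid, and
$\av{(n_i-n_j)^2}\le\varepsilon$ for any two sites $i,j$ with the same $x$.
\end{theorem}

The holes therefore form sheets of unit thickness, with long-range order within
each sheet, at positive temperature.

\textit{Discussion.---} We have shown that the $\mathrm{SU}(2)$ mixD $t-J$ model
has charge stripes in the thermodynamic limit, including a phase with true
long-range order at positive temperature in two dimensions. No property of the
spin state is needed beyond elementary energy bounds.

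The results have clear limits. The regime~\eqref{eq:regime} does not contain the
isotropic point $J_x=J$, $t/J=3$ of Ref.~\cite{Schloemer}, nor the parameters of
Ref.~\cite{Bourgund}, and we have not optimized $t_0$ or $\kappa$. Away from
doping $1/2$ we do not determine the spacing of the stripes, which might bunch.
We make no claim about spin correlations across a stripe. Finally, the analogy
with the anisotropic Ising model suggests that $J/\ln(J/t)$ is the true scale of
$T_c$ here, but we prove only the lower bound.

\onecolumngrid
\section*{Supplementary Materials}

\subsection*{Conventions}

Set $J=1$, $\beta=1/T$, $L=L_x$ and $N=L_y$. Order the fermion modes leg by leg,
and by $x$ within a leg. No hop changes the order of the particles, so the
Hilbert space is $\bigotimes_i\mathbb C^3$ and no fermionic signs occur. We write
the hopping term on the bond from $(x,y)$ to $(x+1,y)$ as $-tY_{x,y}$, with
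$\|Y_{x,y}\|\le1$.

A \emph{configuration} $\omega$ is a list of occupation numbers on some set of
sites, and $\Pi_\omega$ is its projector. \emph{Diagonal} operators are functions
of the occupation numbers. Walls are counted by $w_{x,y}=(n_{x,y}-n_{x,y+1})^2$
and, for a set $X$ of columns, by $W_X=\sum_{x\in X}\sum_yw_{x,y}$. We put
\[
Z=\Tr e^{-\beta H},\qquad F_L=-T\ln Z,\qquad
\cF(\rho)=\Tr\rho H-TS(\rho)\ge F_L .
\]
In the canonical ensemble each leg is restricted to $N^h$ holes, $\mu=0$, and
$\Delta:=J_x$. In the grand-canonical ensemble $\Delta:=J_x+|\mu-f|$. In both
cases $\Delta\le t^2/20$. Lemmas~\ref{l:chess}--\ref{l:surgery} hold in both
ensembles.

The letter $C$ denotes absolute constants. Given $\varepsilon$, we choose a small
$\delta$, then $\kappa\le\delta^2/2$, and then $t_0$. Let $M$ be an odd integer
with $\delta\le Mt^2\le2\delta$, and let $N$ be a multiple of $4M$. For small
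$\delta$ and $t_0$, Eq.~\eqref{eq:regime} gives
\begin{equation}
T\ln\frac1t\le\frac{\delta^2}2,\qquad \frac{T\ln2}N\le\delta t^2,\qquad
Te^{-\beta/800}\le\delta t^2,\qquad t\le\frac{\delta^3}8,\qquad
t\ln\frac1t\le\delta .
\label{eq:small}
\end{equation}

\subsection*{Reflection positivity and the cost of walls}

Let $H_X$ be $H$ without the hops that touch the columns in $X$. It conserves
every occupation number in these columns.

\begin{lemma}[chessboard estimate]\label{l:chess}
Let $G=H_X-W_X/8$, which equals $H$ for empty $X$. Divide the legs into an even
number $R$ of consecutive slabs of equal height, and let $\tau=\beta/m$. For
$k=1,\dots,m$ let $\Pi_{jk}$ be a diagonal projector in slab $j$, and let
$\widetilde\Pi_{jk}$ be the product of its $R$ copies under repeated reflection.
Then
\begin{equation}
\Big|\Tr\prod_{k=1}^m\big(\Pi_{1k}\cdots\Pi_{Rk}\,e^{-\tau G}\big)\Big|
\le\prod_{j=1}^R\Big[\Tr\prod_{k=1}^m\big(\widetilde\Pi_{jk}\,e^{-\tau G}\big)\Big]^{1/R}.
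\label{eq:chess}
\end{equation}
\end{lemma}

\pf We follow Refs.~\cite{DLS,FL,FILS}. Split the cylinder into two equal halves
between slabs. Let $\theta$ be the mirror map composed with time reversal,
$|0\rangle\to|0\rangle$, $|{\uparrow}\rangle\to|{\downarrow}\rangle$,
$|{\downarrow}\rangle\to-|{\uparrow}\rangle$. It is an antilinear isomorphism
between the operator algebras of the two halves, with
$\Tr\theta(A)=\overline{\Tr A}$. It reverses $\mathbf S$ and preserves $n$, $Y$
and $b_{ij}$.

No hop crosses the cut, and a crossing bond equals
$-\mathbf S_i\cdot\theta(\mathbf S_i)-n_i\theta(n_i)/4$. On the columns in $X$,
subtracting $W_X/8$ replaces the density coupling by an on-site term. Hence
$G=G_1+\theta(G_1)-\sum_aB_a\theta(B_a)$, with $G_1$ and $B_a$ acting in one half
and conserving the particle number of every leg.

Apply the Trotter formula and expand the exponentials of the $B_a\theta(B_a)$.
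The trace in Eq.~\eqref{eq:chess} becomes a limit of sums
$\sum_\alpha p_\alpha\phi_\alpha\overline{\phi'_\alpha}$ with $p_\alpha\ge0$. Here
$\phi_\alpha$ depends on the projectors in one half, and $\phi'_\alpha$ is the
same function of the mirrored projectors of the other half. By Cauchy-Schwarz,
the squared modulus of the trace is at most the product of the two traces
obtained by mirroring either half. The abstract chessboard
estimate~\cite[Theorem~4.1]{FILS} states that a multilinear functional with this
property, invariant under cyclic shifts of its $R$ arguments, obeys
Eq.~\eqref{eq:chess}. \eop

The next bound is a form of Gaussian domination~\cite{DLS}.

\begin{lemma}\label{l:wall}
For every configuration $\omega$ on the columns in $X$,
\begin{equation}
\Tr\Pi_\omega e^{-\beta H_X}\le e^{-\beta W_X(\omega)/8}
\max_{\omega':\,W_X(\omega')=0}\Tr\Pi_{\omega'}e^{-\beta H_X}
\le e^{-\beta W_X(\omega)/8}Z .
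\end{equation}
\end{lemma}

\pf The left side equals $e^{-\beta W_X(\omega)/8}\Tr\Pi_\omega e^{-\beta G}$.
Apply Lemma~\ref{l:chess} with $m=1$ and slabs of one leg. The reflected
configurations $\omega'$ have no walls, so $G=H_X$ on them. Finally,
$\Pi_{\omega'}H_X=\Pi_{\omega'}H\Pi_{\omega'}$ is a compression of $H$, so its
partition function is at most $Z$ by the min-max principle. \eop

The hop $Y=Y_{x,y}$ changes the value of $w=w_{x,y}$, and also that of
$w=w_{x+1,y}$. For either choice, $Y=wY(1-w)Q+\text{h.c.}$ with
$Q=(n_{x,y}-n_{x+1,y})^2$. In any state, Cauchy-Schwarz then gives
\begin{equation}
|\av Y_\rho|\le2\av w_\rho^{1/2}\av Q_\rho^{1/2}.
\label{eq:hop}
\end{equation}

\begin{lemma}\label{l:apriori}
Every state $\rho$ satisfies $\av{W_X}_\rho\le16[\cF(\rho)-F_L]+Ct^2N|X|$.
\end{lemma}

\pf Equation~\eqref{eq:hop} gives $-tY\ge-w/64-64t^2$. At most two hops touch each
site, so $H-W_X/16\ge H_X-3W_X/32-128t^2N|X|$. By Lemma~\ref{l:wall},
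\[
\Tr e^{-\beta(H_X-3W_X/32)}\le Z\sum_\omega e^{-\beta W_X(\omega)/32}
\le Z\big[2(1+e^{-\beta/32})^N\big]^{|X|}.
\]
The Gibbs variational principle and Eq.~\eqref{eq:small} yield
$\cF(\rho)-\av{W_X}_\rho/16\ge F_L-130t^2N|X|$. \eop

In the Gibbs state, translation invariance along $y$ now gives
\begin{equation}
\av{w_{x,y}}\le Ct^2 .
\label{eq:wGibbs}
\end{equation}

\subsection*{Length of the stripes}

We first recall the geometry of contours. Consider $\pm1$ variables on a square
lattice wrapped on a torus or a cylinder. An edge is \emph{broken} if its ends
differ. Two broken edges are adjacent if they lie on a common plaquette, and
\emph{contours} are the connected components. At most $C^n$ possible contours with
$n$ edges contain a given edge. Fix a shortest path between two sites $u,v$, and
call a contour \emph{odd} if it contains an odd number of edges of the path. The
variables at $u$ and $v$ differ exactly when the number of odd contours is odd.

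Every plaquette contains an even number of edges of a given contour. Suppose the
contour lies in a box whose complement is connected and contains a loop around
each periodic direction. Then it is the edge boundary of a subset of the box, and
if it is odd, the box contains $u$ or $v$. We obtain:

\smallskip
\noindent(G) \textit{An odd contour with $n$ edges, where $n$ is less than a
quarter of the shortest side of the lattice, comes within distance $Cn$ of $u$ or
$v$.}
\smallskip

\noindent\textit{Proof of Eq.~\eqref{eq:long}.} Fix a column $x$ and let
$X=\{x\}$. For a large constant $\tau_0$, write $\beta=m\tau$ with integer $m$ and
$\tau_0\le\tau\le2\tau_0$. To each history $\omega=(\omega_1,\dots,\omega_m)$ of
the column, a function on $\mathbb Z_N\times\mathbb Z_m$, assign the weight
\[
\mathsf P(\omega)=Z^{-1}\Tr\prod_k\big(\Pi_{\omega_k}e^{-\tau H}\big).
\]
These weights may be negative. They sum to one, and their marginal at a fixed time
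is the Gibbs distribution.

Let $\mathcal E$ be an event that prescribes $\omega$ on some space-time sites,
and suppose the prescribed values break $n$ edges. We claim that
\begin{equation}
|\mathsf P(\mathcal E)|\le\zeta^{n/6},\qquad
\zeta=4\big(e^{-\tau/8}+e^{4\tau t}-1\big),
\label{eq:signed}
\end{equation}
where $\zeta$ is made small by choosing $\tau_0$ large and then $t_0$ small.

Group the legs into pairs, choosing the pairing that contains at least half of the
broken spatial edges. A \emph{cell} consists of a pair and a time step $k\to k+1$.
It holds one spatial edge at time $k$ and two temporal edges. Call it \emph{bad}
if $\mathcal E$ breaks one of these. There are at least $n/6$ bad cells.

Apply Lemma~\ref{l:chess} with the pairs as slabs. By H\"older's inequality, the
trace for slab $j$ is at most the product over $k$ of the Schatten norms
$\|\widetilde\Pi_{jk}e^{-\tau H}\widetilde\Pi_{j,k+1}\|_m$. Each norm is at most
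$Z^{1/m}$. It suffices to improve this to $Z^{1/m}\zeta^{N/2}$ for a bad cell.

Expand $e^{-\tau H}$ in a Dyson series around $H_X$. Each insertion
$t(Y_{x-1,y}+Y_{x,y})$ has norm at most $2t$ and flips only the site $y$ of the
column. Between insertions the column has a fixed configuration $\omega'$, and
Lemma~\ref{l:wall} gives
\[
\|\Pi_{\omega'}e^{-uH_X}\|_{\beta/u}\le Z^{u/\beta}e^{-uW_X(\omega')/8}.
\]
By H\"older's inequality again, the norm is at most $Z^{1/m}$ times the sum of
$(2t)^{\#\text{flips}}\exp(-\frac18\int_0^\tau W_X\,du)$ over the allowed initial
configurations and flip sequences, integrated over the flip times. If we drop the
walls between different pairs, this factorizes over the $N/2$ pairs. A pair has at
most four initial configurations. Histories with a flip contribute at most
$e^{4\tau t}-1$. In a bad cell, the history without flips is either forbidden or
carries a wall throughout, and so contributes at most $e^{-\tau/8}$. This proves
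Eq.~\eqref{eq:signed}.

Since $\mathsf P$ is signed, we use an identity in place of the usual union bound.
Let $\sigma=2\omega-1$, and let $u,v$ be the two sites in Eq.~\eqref{eq:long} at
equal time. We may assume $r\le N/2$. Then
\[
\sigma_u\sigma_v=\prod_{\gamma\text{ odd}}(1-2\cdot\mathbf 1_\gamma),
\]
where the product runs over all possible odd contours and $\mathbf 1_\gamma$
indicates that $\gamma$ is a contour of $\omega$. This event fixes $\omega$ on the
plaquettes touching $\gamma$ up to a global flip, and imposes nothing else. A
product of $k$ distinct indicators vanishes unless the contours are disjoint. In
that case it is a sum of at most $2^k$ events of the type $\mathcal E$, each
breaking all their edges. Expanding the product therefore gives
\[
|1-\av{\sigma_u\sigma_v}|\le e^\eta-1,\qquad
\eta=4\sum_{\gamma\text{ odd}}\zeta^{|\gamma|/6}.
\]
An odd contour with $n<m/4$ edges comes within distance $Cn$ of $u$ or $v$. This
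follows from (G) if $n<N/4$, and from $r\le2n$ otherwise. Every other odd contour
contains one of the $r$ edges of the path. For small $\zeta$,
\begin{equation}
\eta\le\sum_{n\ge1}Cn^2(C\zeta^{1/6})^n+4r\sum_{n\ge m/4}(C\zeta^{1/6})^n
\le\varepsilon+re^{-m}.
\label{eq:eta}
\end{equation}
Finally, $\av{(n_u-n_v)^2}\le\min\{1,(e^\eta-1)/2\}\le\eta$ and
$m\ge\beta/2\tau_0$. Taking $\kappa\le1/2\tau_0$ completes the proof. \eop

\subsection*{From probabilities to free energies}

Divide each column into \emph{blocks} of $M$ sites, aligned in $N/M$ rows. Let
$\bar n_b$ be the mean occupation of block $b$. Its \emph{label} is $1$ if
$\bar n_b>1/2$ and $0$ otherwise. Probabilities $\mathbb P$ refer to a measurement
of all occupations in the Gibbs state.

If a label is prescribed for $b$, let $D_b=(1/2-\bar n_b)_+$ for label $1$ and
$D_b=(\bar n_b-1/2)_+$ for label $0$, and put $D=\sum_bD_b$. Call a site of $b$
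\emph{wrong} if its occupation differs from the prescribed label. A block with a
wrong site either contains a wall or has $D_b=1/2$.

The following lemma replaces conditioning, which would cost too much kinetic
energy. It is a thermal version of the IMS localization formula~\cite{CFKS}.

\begin{lemma}\label{l:tilt}
Suppose that labels prescribed on at most $2n$ blocks occur with probability at
least $t^n$. Then there is a state $\rho$ with $\cF(\rho)\le F_L+\delta^2n$ and
$\av D_\rho\le\delta n$.
\end{lemma}

\pf Let $\rho_0$ be the Gibbs state, $s=1/t$, $K=e^{-sD/2}$ and
$p=\Tr\rho_0K^2\ge\mathbb P(D=0)\ge t^n$. Take $\rho=K\rho_0K/p$. The function
$s\mapsto\ln\Tr\rho_0e^{-sD}$ is convex and vanishes at $s=0$. Hence
$\av D_\rho\le s^{-1}\ln(1/p)\le\delta n$.

The state $\rho'=\rho_0^{1/2}K^2\rho_0^{1/2}/p$ has the same spectrum as $\rho$,
and $\rho'\le\rho_0/p$. Since the logarithm is operator monotone,
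\[
\cF(\rho')-F_L=T\Tr\rho'(\ln\rho'-\ln\rho_0)\le T\ln(1/p)\le\delta^2n/2 .
\]
Since $\rho_0$ commutes with $H$,
\[
\cF(\rho)-\cF(\rho')=\Tr\rho\big[H-\tfrac12(KHK^{-1}+K^{-1}HK)\big].
\]
Only hops touching the prescribed blocks contribute, and there are at most $4Mn$
of them. Each changes $D$ by at most $2/M$, so it contributes at most
$t[\cosh(s/M)-1]\le ts^2/M^2$. The total is at most $4n/(tM)\le\delta^2n/2$. \eop

\begin{lemma}\label{l:vertical}
Divide the legs into slabs of height $2M$. In every slab and every column of a
nonempty set $X$, prescribe opposite labels on the two blocks. This event has
probability less than $t^n$, where $n=|X|N/2M$.
\end{lemma}

\pf Otherwise take $\rho$ from Lemma~\ref{l:tilt}. A double block without a wall
contributes $1/2$ to $D$, so $\av{W_X}_\rho\ge(1-2\delta)n$. Lemma~\ref{l:apriori}
gives $\av{W_X}_\rho\le16\delta^2n+2CMt^2n\le C\delta n$. For small $\delta$ this
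is a contradiction. \eop

Now let $B$ be a nonempty set of pairs of adjacent columns, and let $X$ be the set
of columns involved. Give each column of $X$ a label, equal within each pair. Let
$\mathcal E_B$ be the event that all blocks of these columns carry the label of
their column.

A \emph{reassembly} cuts the cylinder between the columns of each pair. In the
grand-canonical ensemble it may also add up to $|B|$ new labeled columns as
separate pieces. It then joins all pieces, possibly reversed, into one cylinder,
in such a way that every junction is between two columns of opposite labels.

\begin{lemma}\label{l:surgery}
Suppose $\mathbb P(\mathcal E_B)\ge t^{|B|N/M}$. A reassembly with $j$ junctions
and final length $L'$ gives
\begin{equation}
F_{L'}\le F_L+\big(\Delta+C\sqrt\delta\,t^2\big)N|B|-\tfrac23t^2Nj .
\label{eq:surgery}
\end{equation}
\end{lemma}

\pf We construct a trial state in three steps. Lemma~\ref{l:tilt} with $n=|B|N/M$
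gives a state $\rho$ with $\cF(\rho)\le F_L+\delta t^2N|B|$. By
Lemma~\ref{l:apriori},
\begin{equation}
\av{W_X}_\rho\le Ct^2N|B|,\qquad
\av{\#\text{wrong sites}}_\rho\le M\av{W_X+2D}_\rho\le C\delta N|B| .
\label{eq:wrong}
\end{equation}

\textit{Cutting.} Remove all terms of $H$ on the cut bonds. Since
$-1\le b_{ij}\le0$, removing the exchange costs at most $J_xN|B|$. On a cut bond,
$Q=0$ unless one of the two sites is wrong. By Eqs.~\eqref{eq:hop}
and~\eqref{eq:wrong} and Cauchy-Schwarz, removing the hops costs at most
$C\sqrt\delta\,t^2N|B|$. Next, dephase the state with respect to the total
particle number of each piece. This preserves the energy of the cut system and all
diagonal observables, and it does not lower the entropy.

\textit{Joining.} Prepare a new column empty if its label is $0$, and filled and
in the Heisenberg Gibbs state if its label is $1$. It adds at most $|\mu-f|N$ to
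the free energy and has no wrong sites. Rearrange the pieces, and let $H'$ be the
Hamiltonian of the joined cylinder. At the junctions the hops have zero
expectation and the exchange is nonpositive. The resulting state $\tilde\rho$ thus
has free energy at most $F_L+(\Delta+C\sqrt\delta\,t^2)N|B|$.

\textit{Virtual hopping.} For each of the $Nj$ junction bonds $a$, write
$Y_a=V_a+V_a^\dagger$, where $V_a$ moves a particle from the side labeled $1$ to
the side labeled $0$. Put $A_a=V_a-V_a^\dagger$, $A=\sum_aA_a$ and $\alpha=2t/3$.
The Schrieffer-Wolff rotation $\tilde\rho\to e^{\alpha A}\tilde\rho e^{-\alpha A}$
preserves the entropy and the particle number of each leg. By Taylor's formula it
changes the energy by
\[
\alpha\av{[H',A]}_{\tilde\rho}+\tfrac12\alpha^2\av{[[H',A],A]}_{\tilde\rho}+O(t^3Nj).
\]
The remainder is uniform because the third nested commutator is a sum of $O(Nj)$
bounded local terms.

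Only the junction hops contribute to the first term, since all other terms of $H'$
conserve the particle numbers of the pieces. In the second term we may replace
$H'$ by its exchange along $y$, called $H_y$. Indeed, the $\mu$ term commutes with
$A$, and the terms along $x$ contribute $O(t^3Nj)$. The energy change is therefore
$\sum_a\av{O_a}_{\tilde\rho}+O(t^3Nj)$, where
\[
O_a=-\alpha t\sum_{a'}[Y_{a'},A_a]+\tfrac12\alpha^2\sum_{a'}[[H_y,A_a],A_{a'}] .
\]
Each $O_a$ has norm at most $Ct^2$ and acts on a bounded number of sites, all in
labeled columns. Let $P_a$ project on the event that none of these sites is wrong.
Terms with $a'\ne a$ change the configuration, so they drop out of $P_aO_aP_a$.
Using $V_a^\dagger P_a=0$ and $V_a^\dagger V_aP_a=P_a$, we find
\[
P_aO_aP_a=-2\alpha tP_a+\alpha^2P_a\big(V_a^\dagger H_yV_a-H_y\big)P_a .
\]
The hop removes the two exchange bonds of the particle at its initial site $i$ and
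creates none. The operator in parentheses thus acts as
\[
\tfrac12-\mathbf S_i\cdot(\mathbf S_{i+\hat y}+\mathbf S_{i-\hat y})\le\tfrac32 .
\]
Hence $P_aO_aP_a\le-\frac23t^2P_a$, and
$\av{O_a}_{\tilde\rho}\le-\frac23t^2+Ct^2\av{1-P_a}_{\tilde\rho}^{1/2}$. We have
$j\le2|B|$, and Eq.~\eqref{eq:wrong} gives
$\sum_a\av{1-P_a}_{\tilde\rho}\le C\delta N|B|$. By Cauchy-Schwarz the errors sum
to at most $C\sqrt\delta\,t^2N|B|$. The variational principle for $H'$ now gives
Eq.~\eqref{eq:surgery}. \eop

\subsection*{Width of the stripes}

\noindent\textit{Proof of Eq.~\eqref{eq:thin}.} Let $B$ consist of $k\ge1$ pairs
labeled $00$ and $k$ pairs labeled $11$. Reversing the part of the cylinder
between a $00$ cut and a $11$ cut turns both into junctions of opposite labels,
and leaves the type of every other cut unchanged. After $k$ reversals we have a
reassembly with $L'=L$ and $j=|B|$. Since $\Delta\le t^2/20$,
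Eq.~\eqref{eq:surgery} would give $F_L<F_L$ for small $\delta$. Hence
$\mathbb P(\mathcal E_B)<t^{2kN/M}$. By Lemma~\ref{l:chess}, these labels occur in
one given row of blocks with probability at most $t^{2k}$.

Consider the row containing leg $y$. Let $k_0$ and $k_1$ count its adjacent pairs
of blocks with labels $00$ and $11$. Then
\[
\mathbb P\big(\min(k_0,k_1)\ge k\big)\le\binom Lk^2t^{2k}\le(eLt/k)^{2k},
\qquad\text{so}\qquad\av{\min(k_0,k_1)}\le2eLt+1 .
\]
Let $g$ be the number of blocks in the row that contain a wall. By
Eq.~\eqref{eq:wGibbs}, $\av g\le C\delta L$. The occupations in leg $y$ differ
from the labels in at most $g$ places. As $N^h\le L/2$, the number of zeros among
the labels exceeds the number of ones by at most $2g$. Strings of zeros and of
ones alternate, so $k_0-k_1\le2g+1$.

The number of adjacent hole pairs in the leg is thus at most
$k_0+2g\le\min(k_0,k_1)+4g+1$. Its mean is at most
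$(2et+C\delta)L+2\le\varepsilon L+2$. For $N^h\ge L/2$, exchange the labels $0$
and $1$. This completes the proof of Theorem~\ref{th:1}. \eop

\subsection*{Long-range order at positive temperature}

In this section the ensemble is grand canonical. We first bound the free energy
that an additional column can bring.

\begin{lemma}\label{l:pressure}
For every $L$, $\;-1.23\,t^2NL\le F_L\le0$.
\end{lemma}

\pf The empty state gives the upper bound. Let $H^0$ be $H$ at $t=J_x=0$ and
$\mu=f$, so that $H\ge H^0-t\sum Y_{x,y}-\Delta NL$. For a configuration of the
whole cylinder, define $E(\omega)=-T\ln\Tr\Pi_\omega e^{-\beta H^0}$, and let $W$
count all walls. A filled and an empty column both have $E=0$. Lemma~\ref{l:wall},
applied to a single column, therefore gives $E\ge W/8$.

A \emph{run} is a maximal string of occupied sites in a column that is not
completely filled. Holes decouple the spins, so $E$ is a sum over runs. A
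configuration with a single run has two walls, so every run contributes at least
$1/4$. A product of singlets shows that $f\le-5/8$. Hence a run of length one
contributes $-f-T\ln2\ge5/8-T\ln2$.

The hop $Y_{x,y}$ connects configurations in pairs $\omega,\omega'$. On each pair,
\[
-tY_{x,y}\ge-\frac{t^2}{\lambda}\Pi_\omega-\lambda\Pi_{\omega'}
\qquad\text{for any }\lambda>0 .
\]
The \emph{window} of the hop consists of the existing sites in columns
$x-1,\dots,x+2$ and legs $y-2,\dots,y+2$. At most one of the two configurations
has no wall in the window. If there is one, call it $\omega$ and take
$\lambda=6/7$. Otherwise take $\lambda=t$. A wall lies in at most $16$ windows, so
\[
-t\sum_{x,y}Y_{x,y}\ge-\tfrac76t^2NL-\tfrac67I-16tW ,
\]
where $I$ counts the hops that would remove all walls from their window.

Such a hop moves a run of length one into a single hole bordered on both sides by
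runs of length at least two. Two such hops cannot share a particle or a hole,
because either would leave walls of the other in its window. Assigning $1/8$ to
each end of each run of length at least two, we obtain $E\ge(7/8-T\ln2)I$. For
small $T$ and $t$ it follows that $\frac67I+16tW\le0.99E$. Diagonal operators
commute with $H^0$, so
\[
Z\le e^{\beta(7t^2/6+\Delta)NL}\sum_\omega e^{-\beta E(\omega)/100}
\le e^{\beta(7t^2/6+\Delta)NL}\big[2(1+e^{-\beta/800})^N\big]^L .
\]
By Eq.~\eqref{eq:small},
$-F_L\le(\frac76+\frac1{20}+2\delta)t^2NL\le1.23\,t^2NL$. \eop

\noindent\textit{Proof of Theorem~\ref{th:2}.} Choose $L$ to minimize
$F_L+1.24\,t^2NL$ over all $L\ge N$. By Lemma~\ref{l:pressure} this quantity is at
least $0.01\,t^2NL$, and at $L=N$ it is at most $1.24\,t^2N^2$. So a minimizer
exists, and $L\le124N$. It satisfies
\begin{equation}
F_{L+k}\ge F_L-1.24\,t^2Nk\qquad\text{for all }k\ge0 .
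\label{eq:goodL}
\end{equation}
Given any labeled set $B$, insert a column of the opposite label at each cut. This
is a reassembly with $L'=L+|B|$ and $j=2|B|$. For small $\delta$ we have
$\frac43-\frac1{20}-C\sqrt\delta>1.24$, so Eq.~\eqref{eq:surgery} would contradict
Eq.~\eqref{eq:goodL}. Hence
\begin{equation}
\mathbb P(\mathcal E_B)<t^{|B|N/M}\qquad\text{for every labeled }B .
\label{eq:horizontal}
\end{equation}

On the $L\times(N/M)$ lattice of blocks, define $\sigma_b=(-1)^x(2\ell_b-1)$,
where $\ell_b$ is the label and $x$ the column of $b$. A horizontal edge is broken
if its labels agree, and a vertical edge if they differ. Split any set $\gamma$ of
edges into three classes: horizontal edges, vertical edges starting in even rows,
and vertical edges starting in odd rows. One class $\gamma'$ has at least
$|\gamma|/3$ edges, and at most $2^{|\gamma'|}$ choices of labels break all of
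them.

For each choice, apply Lemma~\ref{l:chess} with $m=1$. In the horizontal case use
slabs of height $M$ and Eq.~\eqref{eq:horizontal}. In the vertical cases use slabs
of height $2M$ and Lemma~\ref{l:vertical}. Each choice has probability at most
$t^{|\gamma'|}$, and therefore
\[
\mathbb P(\text{all edges of }\gamma\text{ are broken})\le(2t)^{|\gamma|/3}.
\]
If $\sigma_b\ne\sigma_{b'}$, there is an odd contour. By (G),
\[
\mathbb P(\sigma_b\ne\sigma_{b'})\le\sum_{n\ge1}Cn^2(Ct^{1/3})^n
+\frac{2LN}M\sum_{n\ge N/4M}(Ct^{1/3})^n .
\]
The first sum is at most $Ct^{1/3}$. The second term tends to zero as
$N\to\infty$, since $L\le124N$.

Finally, the occupation of a site equals the label of its block unless the block
contains a wall. By Eq.~\eqref{eq:wGibbs} this exception has probability at most
$C\delta$. The left side of Eq.~\eqref{eq:LRO} is thus at least
$1-C\delta-Ct^{1/3}-o(1)$, which exceeds $1-\varepsilon$ for small $\delta$ and
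$t_0$ and large $N$. \eop

\subsection*{Sheets in three dimensions}

\noindent\textit{Proof of Theorem~\ref{th:3}.} Replace columns by planes of fixed
$x$. Now $N=L_y^2$, and $W_X$ counts walls in both transverse directions. Blocks
are squares with an odd number $M$ of sites, $\delta\le Mt^2\le2\delta$, and $L_y$
is a multiple of $4\sqrt M$. Lemma~\ref{l:chess} holds in each transverse
direction, and we apply it in both in turn.

Lemmas~\ref{l:wall} and~\ref{l:tilt} are unchanged. In Lemma~\ref{l:apriori}, the
sum over configurations obeys the same bound, as one sees by keeping only the
walls on a spanning tree of each plane. In Lemma~\ref{l:surgery} a hop removes
four exchange bonds, which costs at most $5/2$ instead of $3/2$. With
$\alpha=2t/5$ the gain per junction bond is $2t^2/5$. This still exceeds $\Delta$,
so the proof of Eq.~\eqref{eq:thin} applies as written.

For the order within a plane, group the legs into $2\times2$ squares. One of the
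four groupings contains at least half of the broken spatial edges, and a cell
holds eight edges. Equation~\eqref{eq:signed} becomes
$|\mathsf P(\mathcal E)|\le\zeta^{n/16}$ with $\zeta=16(e^{-\tau/8}+e^{8\tau t}-1)$.

Contours now live on $\mathbb Z_{L_y}^2\times\mathbb Z_m$. A contour with
$n<L_y/4$ edges lies in the product of a spatial square of side $O(n)$ with the
whole time circle. The complement of this box is connected and contains loops in
all three directions. If the contour is odd, it therefore comes within distance
$Cn$ of $u$ or $v$, whatever the value of $m$. The same holds for $n\ge L_y/4$,
since the path has length at most $L_y$. The second sum in Eq.~\eqref{eq:eta} is
thus absent, and $\eta\le\sum_nCn^3(C\zeta^{1/16})^n\le\varepsilon$. \eop

\twocolumngrid
\end{document}
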